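\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\sfS}{{\sf S}}
\newcommand{\sfP}{{\sf P}}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The topology of non-collapsed spaces with positive Ricci curvature]{On the fundamental group as the only stable obstruction to non-collapsed positive Ricci curvature}
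\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $n$-manifold, or a non-collapsed $\RCD$ space, with $\Ric\ge n-1$ and volume at least $v$ has a fundamental group of bounded order. We prove that, up to a sphere factor, there is no other topological restriction. Given $d$ and $C$, there are $n$ and $v>0$ such that $M\times S^{n-d}$ has a metric with $\Ric\ge n-1$ and volume at least $v$ for every closed $d$-manifold $M$ with $|\pi_1(M)|\le C$. Moreover, finitely many $\RCD(n-1,n)$-spaces serve as non-collapsed limits of all these manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question in Riemannian geometry is how much of the topology of a space is controlled by its Ricci curvature. Consider the closed $n$-manifolds $N$ with
\begin{equation}\label{eq:class}
\Ric_N\ge n-1,\qquad \vol(N)\ge v>0 .
\end{equation}
Bishop's inequality on the universal cover gives
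\begin{equation}\label{eq:bishop}
|\pi_1(N)|\le \vol(S^n)/v .
\end{equation}
If the Ricci curvature is replaced by the sectional curvature, the class \eqref{eq:class} contains only finitely many homotopy types \cite{GP}. If $v$ is close to $\vol(S^n)$, it contains only the sphere \cite{CC}. In general there is no such finiteness: Perelman \cite{Pe} showed that, for some $v>0$, it contains the connected sum of any number of copies of $\mathbb{CP}^2$.

This leaves a wide gap. Non-collapsed spaces are manifolds away from a small set, and at most scales they are close to cones. One might therefore expect their topology to come from a bounded part together with many small bubbles of a few simple kinds, as in Perelman's example. In this paper we show that the small scales can carry an arbitrary closed manifold with finite fundamental group. Once a sphere factor is allowed, \eqref{eq:bishop} is the only restriction.

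\subsection{The topology of non-collapsed spaces}
The natural setting for \eqref{eq:class} is that of non-collapsed $\RCD(K,n)$-spaces \cite{DPG}, and the known control of the fundamental group extends to it. Mondino and Wei \cite{MW} constructed the universal cover of an $\RCD^*(K,N)$-space. They used it to extend the theorems of Myers, Cheeger--Gromoll, Milnor and Anderson to the group of deck transformations. This cover is simply connected by Pan--Wei \cite{PW} for non-collapsed Ricci limits, and by Wang \cite{Wa} in general.

On the side of examples, Sha and Yang \cite{SY} found collapsing manifolds with positive Ricci curvature and unbounded Betti numbers. Anderson \cite{An90} and Otsu \cite{Ot} showed that topology can be lost in a non-collapsed limit. Perelman's construction was developed by Menguy \cite{Me}, Colding--Naber \cite{CN}, Burdick \cite{Bu} and Reiser \cite{Re}; these works rest on connected sums of special building blocks. More recently, small warped sphere factors have been used to change the topology near points of collapsed spaces by Hupp--Naber--Wang \cite{HNW} and Zhou \cite{Zh1,Zh2}. Reiser and Tripaldi \cite{RT} proved surgery theorems for weighted Ricci curvature.

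\subsection{Main results}
All manifolds are smooth, and closed manifolds are connected. Our main result is the following.

\begin{theorem}\label{thm:main}
For all $d,C\in\N$ there is $n_0$, and for every $n\ge n_0$ there is $v=v(d,C,n)>0$, with the following property. If $M$ is any closed $d$-manifold with $|\pi_1(M)|\le C$, then $M\times S^{n-d}$ admits a Riemannian metric with
\[
\Ric\ge n-1\qquad\text{and}\qquad \vol\ge v .
\]
\end{theorem}

The point is that $v$ does not depend on $M$. The sphere factor cannot be omitted, since a $K3$ surface does not even admit positive scalar curvature. Together with \cite{MW,Wa}, the theorem gives a characterization which is the same for smooth and for non-smooth spaces.

\begin{theorem}\label{thm:equiv}
For a family $\mathcal M$ of closed $d$-manifolds the following are equivalent.
\begin{enumerate}
\item The orders $|\pi_1(M)|$, $M\in\mathcal M$, are bounded.
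\item There are $n\ge d+2$ and $v>0$ such that every $M\times S^{n-d}$, $M\in\mathcal M$, admits a Riemannian metric satisfying \eqref{eq:class}.
\item There are $n\ge d+2$ and $v>0$ such that every $M\times S^{n-d}$, $M\in\mathcal M$, is homeomorphic to an $\RCD(n-1,n)$-space $(X,\sfd,\HH^n)$ with $\HH^n(X)\ge v$.
\end{enumerate}
\end{theorem}

A second application shows how little a non-collapsed limit determines about the manifolds converging to it.

\begin{theorem}\label{thm:limit}
Given $d,C$ and $n\ge n_0$, there is a finite set of compact non-collapsed $\RCD(n-1,n)$-spaces with the following property. For every closed $d$-manifold $M$ with $|\pi_1(M)|\le C$, one of them is the Gromov--Hausdorff limit of a sequence of metrics with $\Ric\ge n-1$ on $M\times S^{n-d}$. A single space serves for all simply connected spin $M$, and a single space for all simply connected non-spin $M$.
\end{theorem}

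A third application concerns homotopy types.

\begin{corollary}\label{cor:types}
For all $d,C\in\N$ there are $n$ and $v>0$ with the following property. Every finite connected complex $P$ with $\dim P\le d$ and $|\pi_1(P)|\le C$ is a homotopy retract of a closed $n$-manifold satisfying \eqref{eq:class}, and the retraction is an isomorphism on $\pi_i$ and $H_i$ for $i\le d$.
\end{corollary}

For instance, within one class \eqref{eq:class} every finitely generated abelian group occurs as $H_2$ of a simply connected manifold.

Let us describe the proof of Theorem \ref{thm:main}. We write $M\times D^{m-d}$ as the complement of a polyhedron $K$ of codimension three in $A\times F$. Here $A$ is a sphere of large radius $R$, and $F$ belongs to a finite list. The polyhedron has finitely many local types at unit scale, and the part of it that depends on $M$ lies within bounded distance of a subsphere $S^k\subset A$. Thus the complexity of $M$ is spread out along $S^k$, and it affects only the size of $R$.

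We then perform surgery along $K$ in $A\times F\times S^Q$, with an arbitrarily small loss of Ricci curvature. Away from $S^k$ the result is the product of $A$ with a fixed manifold $\Sigma$. Finally we let $\Sigma$ grow linearly with the distance from $S^k$, which gives volume of order $R^n$ and Ricci curvature at least a constant times $R^{-2}$.

\begin{remark}[Open problems]
We do not treat infinite fundamental groups. It remains open to find the corresponding converse of Anderson's finiteness theorem \cite{An90} under the bounds $\Ric\ge-(n-1)$, $\operatorname{diam}\le D$, $\vol\ge v$. We have not tried to optimize $n_0$ or $v$; by the Margulis lemma \cite{KW}, $n_0$ must grow with $C$ when $d\ge4$. Nor do we know whether a simply connected manifold of positive scalar curvature needs the sphere factor.
\end{remark}

The paper is organized as follows. Section 2 collects the tools we use. The polyhedron is built in Section 3, the warped metrics in Section 4, and the surgery is carried out in Section 5. In Section 6 we prove Theorem \ref{thm:main} and its applications.

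\section{Preliminaries}

\subsection{Non-collapsed $\RCD$ spaces}
An $\RCD(K,n)$-space is \emph{non-collapsed} if its measure is $\HH^n$. A Gromov--Hausdorff limit of manifolds satisfying \eqref{eq:class} is a non-collapsed $\RCD(n-1,n)$-space, and every such space has volume at most $\vol(S^n)$, see \cite{DPG}. By \cite{MW,Wa}, an $\RCD(K,n)$-space has a simply connected cover which, with the lifted distance and measure, is again $\RCD(K,n)$.

\subsection{Weighted Ricci curvature}
For a Riemannian $m$-manifold with a function $f$, and for $q>0$, put
\[
\Ric_q(g,f)=\Ric_g+\Hess f-\tfrac1q\,df^2,\qquad \Delta_fw=\Delta w-\langle\nabla f,\nabla w\rangle .
\]
For a function $\rho$, the inequality $\Ric_q\ge\rho$ means $\Ric_q(g,f)\ge\rho g$. We have $\Ric_q(g,-q\log h)=\Ric_g-q\Hess h/h$, which is the horizontal Ricci tensor of a warped product with fiber $S^q$, see \cite{Lo}. By Cauchy--Schwarz,
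\begin{equation}\label{eq:sub}
\Ric_{q+q'}(g,f+f')\ge\Ric_q(g,f)+\Hess f'-\tfrac1{q'}\,df'^2 .
\end{equation}

We will use the time change $g'=e^{2w}g$, $f'=f+(m-2)w$, compare \cite{HS}. The formulas for a conformal change give
\[
\Ric_{g'}+\Hess_{g'}f'=\Ric_g+\Hess f-(\Delta_fw)g-(m-2)dw^2-dw\otimes df-df\otimes dw .
\]
Since $\frac1q>\frac1{q+1}$, it follows that
\begin{equation}\label{eq:time}
\Ric_{q+1}(g',f')\ge\Ric_q(g,f)-\big(\Delta_fw+C(m,q)|\nabla w|^2\big)g .
\end{equation}

\subsection{Mirrored manifolds and bounded families}
A Riemannian manifold with corners is \emph{mirrored} if it is locally isometric to $\{x_1,\dots,x_j\ge0\}$, with a smooth metric on $\R^m$ invariant under the reflections $x_i\mapsto-x_i$, $i\le j$. Its faces of codimension one, called \emph{walls}, are totally geodesic and mutually orthogonal. A submanifold is \emph{symmetric} if in these charts it extends to an invariant smooth submanifold transverse to the walls. The distance from a closed symmetric submanifold is invariant under the reflections, and the normal exponential map gives a tubular neighborhood. Weights $f$ are smooth up to the boundary and satisfy no boundary condition.

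A family of such manifolds, with functions and submanifolds on them, is \emph{bounded} if around every point there is a chart of uniform size in which the metric is uniformly positive and all the data have uniform $C^j$ bounds for each $j$. Constants and $O(\cdot)$ terms are then uniform over the family.

\subsection{Topological tools}\label{ss:top}
Besides smooth regular neighborhoods \cite{Hi}, the sum theorem for Whitehead torsion \cite{Co73} and the $s$-cobordism theorem, we use three facts.

\smallskip
(T1) \cite{Co67} A PL surjection of compact polyhedra with contractible point inverses is a simple homotopy equivalence.

\smallskip
(T2) \cite{Wall71} Let $N$ be a compact $k$-manifold such that $(N,\partial N)$ is $r$-connected, $r\le k-4$. Then $N$ is built on $\partial N$ with handles of index greater than $r$.

\smallskip
(T3) \cite{Fo}, \cite[Chapter 11]{Ko} A \emph{matching} on a set of cells of a regular complex pairs some cells with faces of codimension one, each cell being used at most once. It is \emph{acyclic} if reversing the matched edges of the Hasse diagram creates no directed cycle. If $Y^0\subset Y^1$ is a subcomplex and the remaining cells have a complete acyclic matching, then $Y^1$ collapses to $Y^0$. Acyclic matchings on the fibers of an order-preserving map to a poset combine to an acyclic matching.

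\smallskip
For example, consider the interior cells of a $j$-dimensional box divided into unit cubes. Match each cell $c$ of zero width in the first direction with $c+[0,1]e_1$, and repeat on the remaining cells with $e_2,\dots,e_j$. This \emph{box matching} is acyclic and leaves one cell unmatched, of dimension $j$.

\section{Closed manifolds are complements of thin polyhedra}

Let $F$ be a closed manifold with a smooth triangulation and $2$-skeleton $F^{(2)}$. Let $\sigma^*$ denote the closed dual cell of a simplex $\sigma$, and put $K_F=\bigcup_{\dim\sigma\ge3}\sigma^*$. Let $A=\R^{k+3}\cup\{\infty\}$. For $L\in\N$ consider the boxes
\[
\Pi=[-L,L]^k\times[-1,1]^3,\qquad \Pi^-=[-L+\tfrac12,L-\tfrac12]^k\times[-\tfrac12,\tfrac12]^3,
\]
each divided into unit cubes.

\begin{definition}
A \emph{thin polyhedron} of length $L$ is a set
\[
K=K'\cup\big((A\setminus\Int\Pi^-)\times K_F\big)\subset A\times F,
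\]
where $K'$ is a subcomplex of codimension at least three of the product of $\Pi^-$ with the barycentric subdivision of $F$. We write $W(K)$ for the complement of an open smooth regular neighborhood of $K$.
\end{definition}

We regard $K$ as a complex with open cells $c\times\tau$. Here $\tau$ is an open simplex of the barycentric subdivision, and $c$ is an open cube of $\Pi^-$ or the open ball $A\setminus\Pi^-$. The aim of this section is the following result.

\begin{proposition}\label{prop:top}
For every $d$ and every finite group $\Gamma$ there are finitely many pairs $(F,k)$, where $F$ is a triangulated closed manifold with $\Ric>0$ and $k\ge2$, with the following property. For every closed $d$-manifold $M$ with $\pi_1(M)\cong\Gamma$, one of the pairs has a thin polyhedron $K$ such that $W(K)$ is diffeomorphic to $M\times D^{m-d}$, where $m=k+3+\dim F$.
\end{proposition}

We first choose $F$.

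\begin{lemma}\label{lem:F}
There are finitely many closed manifolds $F$ with $\Ric>0$ and $\dim F\ge5$ such that every $M$ as above has a map $\gamma:M\to F$ to one of them which is bijective on $\pi_1$ and onto on $\pi_2$, with $\gamma^*TF$ stably isomorphic to $TM$. If $\Gamma$ is trivial, then $F$ depends only on whether $M$ is spin.
\end{lemma}

\begin{proof}
Let $e=d+3$. Pull back the frame bundle of $TM\oplus\R^3$ to the universal cover of $M$, and let $P_0$ be a component. Its stabilizer $H_0$ has index two in $\Gamma\times O(e)$ and acts freely with quotient $M$. The universal cover $P\to P_0$ has degree at most two. The lifts of the elements of $H_0$ form a compact group $H$, equal to $H_0$ or to a double cover of it, and $M=P/H$.

There are finitely many possibilities for $H$ with its homomorphism to $O(e)$, because $H^2(BH_0;\Z_2)$ is finite. For trivial $\Gamma$ they are $\mathrm{Spin}(e)$ and $SO(e)$. The classifying map $M\to BH$ has the simply connected fiber $P$, so it is bijective on $\pi_1$ and onto on $\pi_2$.

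Embed $H$ in some $O(N)$ and let $F_0=O(N+d+5)/(H\times O(d+5))$. The map $F_0\to BH$ is $(d+5)$-connected. Hence the classifying map lifts to $F_0$, and $TM\oplus\R^3$ is the pullback of the bundle $\xi$ associated with $H\to O(e)$. Choose a bundle $\xi'$ of rank at least five with $TF_0\oplus\xi'$ stably isomorphic to $\xi$. Let $F$ be the sphere bundle of $\xi'\oplus\R$, and let $\gamma$ be the lift followed by a section. A compact homogeneous space with finite fundamental group has positive Ricci curvature, and so does such a sphere bundle over it \cite{Na}.
\end{proof}

Fix a triangulation of each $F$. The homotopy fiber of $\gamma$ is simply connected, and the next lemma realizes as much of this as we need on the actual fibers. It is a combinatorial relative of the approximation theorems for $UV^1$-maps \cite{Fe}, and its algebra comes from \cite{Wall65}.

\begin{lemma}\label{lem:Y}
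There are a compact polyhedron $Y$ with $\dim Y\le d+\dim F$, a PL map $p:Y\to F$ with a PL section over $F^{(2)}$, and a simple homotopy equivalence $M\to Y$ whose composition with $p$ is homotopic to $\gamma$, such that $Y_\sigma:=p^{-1}(\sigma^*)$ is simply connected for vertices $\sigma$, connected for edges, and non-empty for triangles.
\end{lemma}

\begin{proof}
For any PL map $p:Y\to F$ put
\begin{equation}\label{eq:hat}
\hat Y=\bigcup_\sigma p^{-1}(\sigma^*)\times\sigma\subset Y\times F .
\end{equation}
The fiber of $\hat Y\to Y$ over $x$ is the simplex spanned by the vertices at which $p(x)$ has its largest barycentric coordinate. By (T1) this projection is a simple homotopy equivalence. Its composition with $p$ is linearly homotopic to the projection $\hat Y\to F$.

\smallskip
\textbf{Step 1}: adding a full $2$-skeleton.

Make $\gamma$ PL, and triangulate $M$ so that the sets $\gamma^{-1}(\sigma^*)$ are subcomplexes. The standard cubical subdivision embeds $M$ as a subcomplex of a cube $[0,1]^N$. Then $\hat M$ is a subcomplex of the product complex
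\[
\CC=[0,l]\times[0,1]^{N-1}\times F,
\]
where the box is divided into unit cubes. Let $Y'=\hat M\cup\CC^{(2)}$. The spaces $\hat M$, $Y'$ and $\CC$ all have fundamental group $\Gamma$. Until the end of Step 2, homology is that of the universal covers.

The pair $(Y',\hat M)$ has cells of dimension at most two and homology only in degree two. Hence $H_2(Y',\hat M)$ is a stably free $\Z\Gamma$-module. Increasing $l$ changes $Y'$ by a wedge with $2$-spheres, so we may assume that the module is free and of rank as large as we wish.

Since $H_1(\hat M)=0$, a basis lifts to classes $b_i\in H_2(Y')=\pi_2(Y')$. Since $H_2(\hat M)\to H_2(\CC)$ is onto, the lifts can be chosen to vanish in $H_2(\CC)$. Thus each $b_i$ is the boundary of a cellular $3$-chain of the universal cover $\tilde\CC$. Attaching $3$-balls to $Y'$ along the $b_i$ gives a complex $Y$ such that $\hat M\subset Y$ is a homotopy equivalence. A change of basis alters its torsion by the class of the matrix. After increasing $l$ again, we may therefore choose the basis so that the equivalence is simple.

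\smallskip
\textbf{Step 2}: the balls can be attached without creating edges or vertices.

A \emph{stacked ball} is a finite set of oriented copies of $3$-cells of $\tilde\CC$, glued in the pattern of a tree along copies of $2$-faces with opposite induced orientations. It is an oriented $3$-ball with all its edges and vertices on the boundary, and it represents a $3$-chain. We claim that every $3$-chain is represented by a stacked ball.

Two opposite copies of a cell, glued along a face, represent zero. Suppose a copy of $z$ is a free face of a stacked ball, and let $c$ be a $3$-cell with faces $z$ and $z'\ne z$. Glue a copy of $c$ along this free face, and glue to it an opposite copy of $c$ along a third face. The chain is unchanged, and $z'$ now occurs as a free face with both orientations.

Since $\tilde\CC$ is a connected manifold divided into convex cells, any two $2$-cells are joined by a sequence of such moves. So we can expose any $2$-cell with both orientations, and then add any $3$-cell with either sign. This proves the claim.

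Use stacked balls in Step 1. Then $Y$ maps to $\CC$, taking each closed cell isomorphically onto a cell. It contains $\CC^{(2)}$ and has the same $1$-skeleton as $\CC$.

\smallskip
\textbf{Step 3}: the fibers.

Let $p$ be the composition $Y\to\CC\to F$. Any vertex of the box gives a section over $F^{(2)}$. Moving the $F$-coordinate linearly in each cell retracts $Y_\sigma$ onto the fiber over the barycenter of $\sigma$.

For a vertex, this fiber has the same $1$-skeleton as the box and contains its $2$-skeleton, so it is simply connected. For an edge, it has the same vertices as the box and contains all its edges. For a triangle, it contains the vertices of the box.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:top}]
Take $F$ and $Y$ as above, and let $k=2(d+\dim F)+1$.

\smallskip
\textbf{Step 1}: Morse functions on $S^k$.

Attach to $Y$ a cone over the section of $F^{(2)}$. Embed the result in $S^k=\R^k\cup\{\infty\}$, with the cone point at $\infty$. For $\dim\sigma\le2$, let $Y_\sigma^+$ be the union of $Y_\sigma$ with the cone over the section of $\sigma^*\cap F^{(2)}$. The latter set is contractible, so $Y_\sigma\subset Y_\sigma^+$ is a homotopy equivalence. For $\dim\sigma\ge3$ let $Y^+_\sigma=Y_\sigma$.

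Choose smooth regular neighborhoods $N_\sigma=\{G_\sigma\le0\}$ of $Y_\sigma^+$ such that $N_\sigma\subset N_\tau$ when $\tau\subset\sigma$. We arrange that the smooth function $G_\sigma$ has no critical value in $[-1,1]$, that $G_\sigma<-1$ on $Y_\sigma^+$, and that $G_\sigma(\infty)>1$ if $\dim\sigma\ge3$.

Let $\dim\sigma\le2$. By Lemma \ref{lem:Y} and general position, the pair $(S^k\setminus\Int N_\sigma,\partial N_\sigma)$ is $(2-\dim\sigma)$-connected. By (T2) we may assume that, outside $N_\sigma$, the function $G_\sigma$ is Morse with all indices at least $3-\dim\sigma$. After an isotopy supported near these critical points, each of them has rational coordinates $x^0$, and near it
\begin{equation}\label{eq:morse}
G_\sigma=\mathrm{const}+\sum\pm(x_i-x_i^0)^2 .
\end{equation}

\smallskip
\textbf{Step 2}: cubical approximation.

Take a fine cubical grid on $\R^k$ with these critical points among its vertices. Let $U_\sigma(t)$ be the union of the cubes on whose vertices $G_\sigma\le t$, together with $\infty$ if $\dim\sigma\le2$. As in \cite{RWS}, order the vertices by $G_\sigma$, breaking ties arbitrarily, and group the cubes by their top vertex $x$. We consider only vertices with $G_\sigma(x)>-1$, and if $\dim\sigma\ge3$ only those with $G_\sigma(x)\le 1$.

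Suppose $x$ is not critical. Then $G_\sigma$ strictly decreases, on the whole star of $x$, in the direction of some edge vector $e$ of the grid. Near the critical points this follows from \eqref{eq:morse}, and elsewhere from the fineness of the grid. No cube with top vertex $x$ extends from $x$ in the direction $-e$. So $c\mapsto c+[0,1]e$ is a complete acyclic matching of these cubes.

If $x$ is critical of index $j$, the cubes with top vertex $x$ are the interior cells of a $j$-dimensional box, and we use the box matching. By (T3) we conclude:
\begin{enumerate}
\item[(a)] if $\dim\sigma\le2$, the cubes not in $U_\sigma(0)$ have an acyclic matching whose unmatched cubes have dimension at least $3-\dim\sigma$;
\item[(b)] $U_\sigma(0)$ collapses to $U_\sigma(-\frac12)$.
\end{enumerate}
For a fine grid we have
\[
\{G_\sigma\le-1\}\subset U_\sigma(-\tfrac12)\subset\{G_\sigma\le-\tfrac14\}\subset U_\sigma(0).
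\]
Both composites of two consecutive inclusions are homotopy equivalences, hence so are all three inclusions. Thus $Y_\sigma\subset U_\sigma(0)$ is a homotopy equivalence.

\smallskip
\textbf{Step 3}: a subcomplex containing the $2$-skeleton.

Rescale the grid to unit size. Take $L$ so large that $S^k\setminus(-L,L)^k$ lies in $U_\sigma(0)$ for $\dim\sigma\le2$ and misses it for $\dim\sigma\ge3$. View $S^k$ inside $A$, and put
\[
T_\sigma=\begin{cases}U_\sigma(0)\cup(A\setminus\Int\Pi)&\text{if }\dim\sigma\le2,\\ U_\sigma(0)&\text{if }\dim\sigma\ge3,\end{cases}
\qquad Y^0=\bigcup_\sigma T_\sigma\times\sigma .
\]
The added ball meets $U_\sigma(0)$ in a ball, so $Y_\sigma\subset T_\sigma$ is a homotopy equivalence. By induction over the simplices, so is the inclusion $\hat Y\subset Y^0$, with $\hat Y$ as in \eqref{eq:hat}. Each piece $T_\sigma\times\sigma$ has trivial image in $\pi_1(F)=\Gamma$. The sum theorem therefore shows that $\hat Y\subset Y^0$ is simple.

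Divide $A$ into the cubes of $\Pi$ and one exterior cell. If $\dim\sigma\le2$, the cells over $\sigma$ not in $Y^0$ have the form $c\times c'\times\sigma$, where $c$ and $c'$ are interior cells of $[-L,L]^k$ and $[-1,1]^3$. For fixed $(c',\sigma)$, match them by (a) if $c'=\{0\}$, and by the box matching otherwise. By (T3) this is an acyclic matching on the cells not in $Y^0$, and every unmatched cell has dimension at least three.

Let $Y^1$ consist of $Y^0$, all cells of dimension at most two, and the $3$-cells matched with $2$-cells. This is a subcomplex, and by (T3) it collapses to $Y^0$. Over $A\setminus\Int\Pi$ it is the product with $F^{(2)}$. Since $\dim F\ge5$, we have $\dim Y^1\le m-3$.

\smallskip
\textbf{Step 4}: conclusion.

Let $K$ be the union of the cells dual to those not in $Y^1$. It is a thin polyhedron, and $W=W(K)$ is a regular neighborhood of $Y^1$. In particular $\pi_1(\partial W)=\pi_1(W)$.

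We have a simple homotopy equivalence $M\to W$ whose projection to $F$ is homotopic to $\gamma$. Make it an embedding. As $TA$ is stably trivial, Lemma \ref{lem:F} shows that its normal bundle is stably trivial, hence trivial since $m>2d$. The complement of a tubular neighborhood is an $s$-cobordism. Therefore $W\cong M\times D^{m-d}$.
\end{proof}

\section{A fixed fiber can be inflated to definite volume}

Write $A=S^{k+3}$ as the join of $S^k$ and $S^2$, with parameter $y\in[0,\pi R/2]$, so that $S^k=\{y=0\}$. We need metrics on $A$ with a definite amount of Ricci curvature near $S^k$, however large $R$ is. They must be chosen before the fiber $\Sigma$ is known. The metrics are multiply warped products, in the tradition of \cite{SY,Ot}.

\begin{proposition}\label{prop:neck}
For $k\ge2$ there are $c_0>0$ and a bounded family of metrics $g_R$ on $A$, defined for large $R$, with $\Ric\ge c_0$ on $\{y\le10\}$ and with the following property. For every closed manifold $\Sigma^\ell$ with $\Ric>0$ there are $c>0$ and, for large $R$, metrics $\hat g_R$ on $A\times\Sigma$ such that:
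\begin{enumerate}
\item $\hat g_R=g_R+g_\Sigma$ on $\{y\le10\}$, and $\Ric_{\hat g_R}\ge cR^{-2}$ everywhere;
\item in the variable $s=y/R$, the metrics $R^{-2}\hat g_R$ converge locally uniformly on $\{s>0\}$ to
\begin{equation}\label{eq:limit}
ds^2+\cos^2\!s\;g_{S^k}+\Theta(s)^2\big(\beta_1^2g_{S^2}+\beta_2^2g_\Sigma\big),\qquad \beta_1,\beta_2>0 .
\end{equation}
\end{enumerate}
Here $\Theta$ is a fixed smooth concave function, equal to $s$ for $s\le1$ and constant near $\pi/2$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: the metrics.

Choose a smooth $b_0$ with $b_0''<0$ on $(0,\infty)$, equal to $\sin y$ near $0$ and to a positive multiple of $y^{3/4}$ for large $y$. Define $\psi$ by
\[
(b_0^2\psi')'=-(1+y^2)^{-9/8}b_0^2,\qquad \psi'(0)=0,\qquad\psi(\infty)=0 .
\]
It is positive, decreasing and even at $0$, and $|\psi^{(j)}|\le C_j(1+y)^{-1/4-j}$. Let $\chi$ be a non-increasing cutoff, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For a small $\eta=\eta(k)>0$ put
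\[
\omega(y)=\cos(y/R)+\eta\,\chi(y/R)\psi(y),\qquad \bar y=R\,\Theta(y/R),
\]
\[
g_R=dy^2+R^2\omega^2g_{S^k}+b_0(\bar y)^2g_{S^2}.
\]
These smooth metrics form a bounded family.

Given $\Sigma$, let $\Lambda\ge10$ be large and $\mu=1/(4\ell+2)$. Choose $\zeta(y)$ equal to $1$ for $y\le\Lambda$ and satisfying $0\le-y\zeta'\le\mu\zeta$, with equality on the right for $y\ge2\Lambda$. Let $b=b_0$ and $\varphi=1$ for $y\le\Lambda$, and continue them by
\[
yb'/b=1-\zeta/4,\qquad y\varphi'/\varphi=1-\zeta .
\]
For $y\ge\Lambda$ we have $b\le C\Lambda^{-1/4}y$ and $\varphi\le y/\Lambda$. Since $\int^\infty\zeta\,dy/y<\infty$, the ratios $b/y$ and $\varphi/y$ have positive limits $\beta_1,\beta_2$. Set
\[
\hat g_R=dy^2+R^2\omega^2g_{S^k}+b(\bar y)^2g_{S^2}+\varphi(\bar y)^2g_\Sigma .
\]
Then (2) holds. The Ricci tensor is block diagonal, and we estimate its four blocks.

\smallskip
\textbf{Step 2}: the radial direction.

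For $y\ge\Lambda$,
\[
y^2\Big(-\frac{2b''}b-\frac{\ell\varphi''}\varphi\Big)=\frac\zeta2\Big(1-\frac\zeta4\Big)+\ell\zeta(1-\zeta)+\Big(\ell+\frac12\Big)y\zeta'\ge\frac\zeta8\ge\frac{y^{-1/4}}8 .
\]
So $-2b''/b-\ell\varphi''/\varphi\ge c_1(1+y)^{-9/4}$ for all $y$, with $c_1$ independent of $\Sigma$.

For $y\le R$ we have $\frac12\le\omega\le2$, and the remaining term satisfies
\[
-k\omega''/\omega\ge \frac{k}{4R^2}-Ck\eta(1+y)^{-9/4}.
\]
For small $\eta$ the radial Ricci curvature is thus at least $k/(4R^2)+\frac{c_1}2(1+y)^{-9/4}$. For $y\ge R$ it is at least $k/R^2$, because $\bar y$ is a concave function of $y$.

\smallskip
\textbf{Step 3}: the directions of $S^k$.

Here the Ricci curvature is
\[
(k-1)\frac{R^{-2}-\omega'^2}{\omega^2}-\frac{\omega''+H\omega'}\omega,\qquad H=\frac{d}{dy}\log\big(b(\bar y)^2\varphi(\bar y)^\ell\big)\ge0 .
\]
For $y\ge R$ it is at least $k/R^2$. For $y\le R$ we have $H\ge2b_0'/b_0$ and $\omega'\le0$. Hence, with $C$ independent of $\Sigma$,
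\begin{align*}
-(\omega''+H\omega')&\ge\tfrac12R^{-2}+\eta\chi(y/R)(1+y^2)^{-9/8}-C\eta R^{-9/4},\\
R^{-2}-\omega'^2&\ge-C\eta R^{-2}-C\eta^2(1+y)^{-5/2}.
\end{align*}
The last term is absorbed by $\eta(1+y^2)^{-9/8}$ for $y\le R/2$, and by $R^{-2}$ for $y\ge R/2$. For small $\eta(k)$, the curvature is therefore at least a positive constant times $R^{-2}+\eta\chi(y/R)(1+y^2)^{-9/8}$.

\smallskip
\textbf{Step 4}: the directions of $S^2$ and $\Sigma$.

The terms involving $\omega$ are non-negative, since $\omega$ decreases while $b$ and $\varphi$ do not. For $y\le\Lambda$ the other terms are at least $-b_0''/b_0\ge c(1+y)^{-2}$ and $\min\Ric_\Sigma$ respectively. For $y\ge\Lambda$ they are at least
\[
b^{-2}-C(\ell)y^{-2}\qquad\text{and}\qquad \varphi^{-2}\min\Ric_\Sigma-C(\ell)y^{-2}.
\]
Both exceed $y^{-2}$ if $\Lambda$ is large. This proves (1). On $\{y\le10\}$ the same estimates give the constant $c_0$ for $g_R$.
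\end{proof}

\section{Surgery along a thin polyhedron almost preserves Ricci lower bounds}

Fix $F$, $k$ and $m=k+3+\dim F$. When $R\ge 2\sqrt k\,L$ we place the box $\Pi$ in $(A,g_R)$ as follows. The first $k$ coordinates are normal coordinates on the sphere $S^k$ of radius $R$. The last three have polar coordinates $y$ and a point of $S^2$. Thus $\Pi^-\subset\{y<1\}$. For $x\in A$ let $\rho(x)$ be the least Ricci curvature of $A\times F$ along $\{x\}\times F$. This section is devoted to the following result.

\begin{proposition}\label{prop:surg}
For every $\eps>0$ and every integer $Q\ge10m$ there are a closed Riemannian manifold $\Sigma$ and a constant $C$ with the following property. For every thin polyhedron $K$ and all large $R$, the manifold $N=\partial(W(K)\times D^{Q+1})$ has a metric and a $1$-Lipschitz map $\pi:N\to(A,g_R)$ such that:
\begin{enumerate}
\item $\Ric_N\ge\rho\circ\pi-\eps$;
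\item over $\{y\ge6\}$, the map $\pi$ is the projection of the Riemannian product with $\Sigma$;
\item $\vol(\pi^{-1}\{y\le6\})\le CR^k$.
\end{enumerate}
\end{proposition}

\subsection{Removing a submanifold}
We first remove one submanifold by inserting the Schwarzschild metric in its normal directions. Schwarzschild metrics were used for surgery under Ricci bounds by Anderson \cite{An92}; see also \cite{Zh1}. Here the horizon becomes a wall. We modify the static potential so that it stays positive there, and we absorb the errors by a time change.

Let $S$ be a closed symmetric submanifold of codimension $\kappa+1\ge3$ in a weighted mirrored $m$-manifold $(Z,g,f)$, and let $r$ be the distance from $S$. Let $\chi(r)\in[0,1]$ be a cutoff, equal to $1$ for $r\le r_0$ and to $0$ for $r\ge2r_0$. On $Z'=\{r\ge\lambda\}$ put
\[
\theta=\chi(r)(\lambda/r)^{\kappa-1},\quad V=\sqrt{1-\theta},\quad \Phi(V)=V+\tfrac1{20}(1-V)^2,\quad w=\delta\chi(r)(1-\sqrt r),
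\]
\begin{equation}\label{eq:cut}
g'=e^{2w}\Big(g+\frac\theta{1-\theta}\,dr^2\Big),\qquad f'=f-\log\Phi(V)+(m-2)w .
\end{equation}
At the new wall $\{r=\lambda\}$ we use the coordinate $t=\int_\lambda^r dr/V$ in place of $r$.

\begin{lemma}\label{lem:cut}
Suppose $(Z,g,f,S)$ runs through a bounded family in which $S$ has a tubular neighborhood of uniform radius. Suppose $\Ric_q(g,f)\ge\rho_0$ for uniformly bounded functions $\rho_0$, and let $\eps>0$. If $r_0$, $\delta$ and $\lambda$ are chosen small enough, in this order, then the $(Z',g',f')$ form a bounded family of weighted mirrored manifolds, with $g'\ge g$, $0\le w\le\eps$ and
\[
\Ric_{q+3}(g',f')\ge\rho_0-\eps+\eps^{-1}|\nabla w|_{g'}^2 .
\]
\end{lemma}

\begin{proof}
Near $S$ write $g=dr^2+g_r$, so that $g'=e^{2w}g_1$ with $g_1=dt^2+g_{r(t)}$. For $r\le r_0$,
\[
\frac{dr}{dt}=V,\qquad \nu:=\frac{dV}{dt}=\frac{(\kappa-1)\theta}{2r},\qquad\frac{d\nu}{dt}=-\frac{\kappa\nu V}r .
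\]
Thus $r$ is a smooth even function of $t$, and $g'$ is mirrored at the new wall. It remains mirrored at the old walls, since $r$ is invariant under their reflections. The weight $f'$ is smooth because $\frac1{20}\le\Phi\le1$.

On $\{r\ge r_0\}$ the data change by $O(\delta+\lambda)$ in $C^2$, and the inequality is clear there. From now on let $r\le r_0$.

\smallskip
\textbf{Step 1}: the metric $g_1$.

Identify the unit vectors $\partial_t$ and $\partial_r$. The shape operator of the level sets of $r$ in $g$ is $\sfS=\sfP/r+O(1)$, where $\sfP$ is an orthogonal projection of rank $\kappa$. In $g_1$ it is $V\sfS$. For $X$ tangent to a level set, the Riccati, Codazzi and Gauss equations give
\begin{align*}
\Ric_{g_1}(\partial_t,\partial_t)&=V^2\Ric_g(\partial_r,\partial_r)-\nu\tr\sfS,\\
\Ric_{g_1}(\partial_t,X)&=V\Ric_g(\partial_r,X),\\
\Ric_{g_1}(X,X)&=V^2\Ric_g(X,X)+\theta\Ric_{g_r}(X,X)-\nu\langle\sfS X,X\rangle ,
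\end{align*}
and $\Ric_{g_r}=(\kappa-1)\sfP/r^2+O(1/r)$. Therefore
\[
\Ric_{g_1}=\Ric_g+\frac\nu r(\sfP-\kappa\,dt^2)+O(\theta/r).
\]
The tensors $\Hess f$ and $df^2$ also change by $O(\theta/r)$.

Let $f_1=-\log\Phi(V)$. Using $\Phi-V\Phi'=\theta/20$ we find
\begin{multline*}
\frac\nu r(\sfP-\kappa\,dt^2)+\Hess_{g_1}f_1-\tfrac12df_1^2\\
=\frac{\nu\theta}{20r\Phi}\,\sfP+\frac{\nu^2}\Phi\Big(\frac{\Phi'^2}{2\Phi}-\frac1{10}-\frac\kappa{10(\kappa-1)}\Big)dt^2+O(\theta/r).
\end{multline*}
The bracket is at least $\frac{81}{200}-\frac3{10}>0$, since $\Phi'\ge\frac9{10}$ and $\kappa\ge2$. By \eqref{eq:sub},
\[
\Ric_{q+2}(g_1,f+f_1)\ge\rho_0-C\theta/r\ge\rho_0-C\sqrt\lambda\;r^{-3/2}.
\]

\smallskip
\textbf{Step 2}: the time change.

In the metric $g_1$ we have $|\nabla w|^2\le\delta^2/(4r)$. For small $r_0$,
\[
-\Delta_{f+f_1}w=\frac\delta{2\sqrt r}\Big(\nu+V^2\Big(\frac{\kappa-\frac12}r+O(1)\Big)+\frac{V\Phi'\nu}\Phi\Big)\ge\frac\delta{2\sqrt r}\Big(\frac\theta{2r}+\frac{V^2}r\Big)\ge\frac\delta4\,r^{-3/2}.
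\]
Apply \eqref{eq:time}. For small $\delta$, half of this gain exceeds $(C+\eps^{-1})|\nabla w|^2$. For small $\lambda$, the other half exceeds the loss in Step 1. Passing from $g_1$ to $g'$ changes the bound $\rho_0$ by $O(\delta)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:surg}}
Around each point of $(A,g_R)\times F$ there is a chart of uniform size in which the metric is uniformly bounded and $K$, with its cells, is one of finitely many fixed sets. Hence every parameter below can be chosen independently of $K$ and $R$. It suffices to prove (1) with $C_0\eps$ in place of $\eps$, where $C_0$ depends only on $k$ and $F$.

\smallskip
\textbf{Step 1}: removing the cells of $K$.

Start with $Z_0=A\times F$, $f=0$ and $q=1$. For $j=0,\dots,m-3$, let $S_j$ be the intersection of $Z_j$ with the $j$-cells of $K$, and obtain $Z_{j+1}$ by applying Lemma \ref{lem:cut} to $S_j$.

To see that the lemma applies, we check the following by induction. On a ball of uniform size around any point of its closure, each cell $T\cap Z_j$ is an open subset of a symmetric submanifold $\hat T$ of $Z_j$, and these submanifolds form a bounded family.

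This is clear for $j=0$. Assume it for $j$. Uniform neighborhoods of the cells of dimension less than $j$ have been removed. So $S_j$ is closed, has a uniform tubular neighborhood, and each of its cells stays at a uniform distance from the cells of which it is not a face.

Near $S_j$, every relevant $\hat T$ therefore contains $S_j$. It follows that the gradient of $r$ along $\hat T$ has length $1-O(r)$. For small $\lambda$, the submanifold $\hat T$ meets the level sets near $r=\lambda$ in a smooth family $\hat T_r$. In the new coordinate it is the family $\hat T_{r(t)}$, which is symmetric because $r(t)$ is even. This completes the induction.

The removed tubes are the handles of the usual handlebody neighborhood of $K$, one for each cell. So the last manifold $Z$ is $W(K)$, with corners.

\smallskip
\textbf{Step 2}: making the boundary smooth and strictly convex.

Let $t_i$ be the distance from the $i$-th wall of $Z$. Take $\chi_1\ge0$ supported near $0$ with $\chi_1'(0)=-1$. Multiply the metric by $e^{2w}$, where $w=\delta\sum_i\chi_1(t_i)$ and $\delta$ is small. Each wall becomes strictly convex, since $\nabla t_i$ is tangent to the other walls.

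For large $C_1$ the function $t_i-C_1t_i^2$ is then strictly concave near the $i$-th wall. Extend it to a function $s_i$ of $t_i$, positive for $t_i>0$ and constant outside a collar. Where $-\sum\log s_i$ is large, it is strictly convex and has no critical points. So one of its sublevel sets is a smooth domain $W\cong W(K)$ with strictly convex boundary.

Let $\tau\ge0$ be a smooth concave function of the distance from $\partial W$, equal to that distance near $\partial W$ and constant outside a small collar. Then $\Hess\tau\le0$.

Let $u$ be the sum of the functions $w$ used so far. There are fewer than $m$ of them, and the metric has only increased. Use $\eps/m$ at each stage, keeping the earlier gradient terms in $\rho_0$. With $q=3m$ we obtain
\begin{equation}\label{eq:u}
0\le u\le\eps,\qquad\Ric_q(g,f)\ge\rho-\eps+\eps^{-1}|\nabla u|^2 .
\end{equation}

Over $\{y>1\}$ the cells of $K$ are products. In a metric of the form $e^{2u}g_R+g_F$, with $u$ a function on $F$, the distance from such a product depends only on the point of $F$. So \eqref{eq:cut} and the operations of this step preserve that form. If all radii are small, then over $\{y>2\}$ the domain $W$ is the product with a domain $W_F\subset F$, and
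\[
g=e^{2u}g_R+g_F,
\]
where $u$, $f$ and $\tau$ are functions on $W_F$. The metric $g_F$ and these functions do not depend on $K$ or $R$.

\smallskip
\textbf{Step 3}: removing the factor $e^{2u}$.

Let $a=k+3$ and $f_0=f-au$. Fix a cutoff $s(y)\in[0,1]$, equal to $1$ for $y\le3$ and to $0$ for $y\ge4$. Over $\{y>2\}$ consider
\[
g_s=e^{2su}g_R+g_F,\qquad f_s=f_0+asu .
\]
Let $X$ be tangent to $A$ and $Y$ tangent to $W_F$. The formulas for a twisted product give, for $\mathcal R=\Ric_{g_s}+\Hess f_s$,
\begin{align*}
\mathcal R(Y,Y)&=\big(\Ric_{g_F}+\Hess f_0-as^2du^2\big)(Y,Y),\\
\mathcal R(X,Y)&=(1-asu)\,ds(X)\,du(Y),\\
\mathcal R(X,X)&=\Ric_{g_R}(X,X)-\big(s\,\Delta_{f_0}u+O(\eps)\big)|X|^2 .
\end{align*}
Here $\Delta_{f_0}$ is taken on $W_F$, and the constant in $O(\eps)$ depends only on $k$. Moreover $df_s=df-a(1-s)du+au\,ds$, so
\[
\frac{df_s^2}{q+a+1}\le\frac{df^2}q+a(1-s)^2du^2+a^2u^2ds^2 .
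\]

We compare with the case $s\equiv1$, which is \eqref{eq:u}. Since $s^2+(1-s)^2\le1$, the $YY$ block keeps the lower bound \eqref{eq:u}. Up to $O(\eps)$, the $XX$ block is affine in $s$ and at least $\rho$ for $s=0$ and $s=1$. The mixed term is at most $\eps^{-1}|\nabla u|^2|Y|^2+O(\eps)|X|^2$. Hence
\begin{equation}\label{eq:unw}
\Ric_{q+a+1}\ge\rho-C_0\eps .
\end{equation}

We make one more small change. Let $\tilde s(y)\in[0,1]$ be $1$ for $y\le5$ and $0$ for $y\ge6$. In the metric, but not in the weight, replace $s$ by $s^\sharp=(1-s_0)s+s_0\tilde s$. For small $s_0>0$, \eqref{eq:unw} persists with a larger $C_0$. Call the resulting data $(g,f)$ again.

The Hessian of a function $h$ on $W_F$ is block diagonal, with $XX$ block $s^\sharp\langle\nabla u,\nabla h\rangle|X|^2$. Comparing once more with $s^\sharp\equiv1$, we see that $\tau$ is still concave and that $\partial W$ is uniformly strictly convex over $\{y\le5\}$. Over $\{y\ge4\}$ the weight is a function on $W_F$, and the metric is within $O(s_0)$ of $g_R+g_F$ in $C^2$. Over $\{y\ge6\}$ the metric is this product.

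\smallskip
\textbf{Step 4}: closing up.

Let $U=\tau e^{-2f/Q}$. Since $Q/2\ge q+a+1$ and $\tau$ is concave, \eqref{eq:sub} gives, in the interior of $W$,
\begin{equation}\label{eq:U}
\Ric_g-Q\,\frac{\Hess\sqrt U}{\sqrt U}\ge\Ric_{Q/2}(g,f)-\frac Q2\,\frac{\Hess\tau}\tau\ge\rho-C_0\eps .
\end{equation}
For small $\eps_1>0$ let
\[
N=\{(x,z)\in W\times\R^{Q+1}:\ |z|^2=\eps_1^2\,U(x)\},
\]
with the induced metric. This is a smooth closed manifold diffeomorphic to $\partial(W\times D^{Q+1})$, and its projection $\pi$ to $A$ is $1$-Lipschitz. Property (2) holds, where $\Sigma\subset W_F\times\R^{Q+1}$ is given by the same equation. Property (3) follows from the boundedness of the family. It remains to estimate the curvature.

Put $J=(U+\eps_1^2|\nabla U|^2/4)^{-1}$. The shape operator of $N$ is
\[
\eps_1^{-1}\sqrt J\,\big(P-\tfrac12\eps_1^2B\big),
\]
where $P$ and $B$ are the restrictions of $|dz|^2$ and $\Hess U$ to $TN$. The form $P$ equals $1$ on the tangent spaces of the spheres $S^Q$ and $0$ on $\ker dU$. On the remaining unit vector $e$ it equals $\mu=J\eps_1^2|\nabla U|^2/4\le1$. By the Gauss equation, $\Ric_N$ is the sum of uniformly bounded ambient curvature terms and
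\[
\mathcal G=\frac J{\eps_1^2}\big((Q+\mu)P-P^2\big)-\frac J2\big((Q+\mu)B+(\tr B)P-PB-BP\big)+\frac{J\eps_1^2}4\big((\tr B)B-B^2\big).
\]
By $O(Q+1)$-symmetry, the directions of the spheres $S^Q$ form a block of $\Ric_N$. It tends uniformly to $+\infty$ as $\eps_1\to0$. Consider the complementary block.

For any fixed $c>0$, on $\{U\ge c\}$ this block converges uniformly to the left side of \eqref{eq:U}. On $\{U\le c\}$, the quantity $J$ is as large as we wish if $c$ and $\eps_1$ are small, and $|\nabla U|$ is bounded below. Over $\{y\le5\}$ the form $B$ is uniformly negative definite on $\ker dU$ there. So for $v=\alpha e+v_0$ with $v_0\in\ker dU$,
\[
\mathcal G(v,v)\ge c_2J^2\alpha^2+c_2J|v_0|^2-CJ\big(\alpha^2+|\alpha||v_0|+\eps_1^2|v|^2\big)\ge\tfrac12c_2J|v|^2 .
\]
This dominates the ambient terms.

Over $\{y\ge5\}$, still on $\{U\le c\}$, the function $U$ is defined on $W_F$, and $TA$ is a block of $\mathcal G$. On its complement the last estimate holds unchanged. On $TA$ we have $B=-\beta g$ with $\beta\ge0$, so
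\[
\mathcal G=J\beta\big(\tfrac12(Q+\mu)+O(\eps_1^2)\big)g\ge0 .
\]
The ambient terms are at least $\rho-O(s_0)$ on $TA$, and their mixed components are $O(s_0)$. Choosing $s_0$, then $c$, then $\eps_1$ small, we obtain (1).
\hfill$\Box$

\section{Stabilized manifolds admit non-collapsed metrics of positive Ricci curvature}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are finitely many groups of order at most $C$, so Proposition \ref{prop:top} gives finitely many pairs $(F,k)$. Let $n_0$ be the largest of the numbers $11m$. Fix $n\ge n_0$ and one pair, and put $Q=n-m$.

Take the metrics $g_R$ of Proposition \ref{prop:neck}. Choose $\eps>0$ so that $\rho\ge2\eps$ on $\{y\le10\}$ for all large $R$. Let $\Sigma$ be given by Proposition \ref{prop:surg}. It does not depend on $M$, and by (1) and (2) of that proposition it has $\Ric\ge\eps$.

Given $M$, choose $K$ by Proposition \ref{prop:top}. For large $R$, Proposition \ref{prop:surg} gives a metric on
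\[
N=\partial(M\times D^{m-d}\times D^{Q+1})=M\times S^{n-d}
\]
with $\Ric\ge\eps$ over $\{y\le10\}$. Over $\{y\ge6\}$ replace the product metric by $\hat g_R$. The two agree for $6\le y\le10$, so we get a smooth metric $h_R$ on $N$. For large $R$ it has $\Ric\ge cR^{-2}$.

By Proposition \ref{prop:neck}(2), $\vol(N,h_R)\ge v_0R^n$ for large $R$, where $v_0$ is half the volume of \eqref{eq:limit}. The constants $c$ and $v_0$ depend only on $(F,k)$ and $n$. The metric
\begin{equation}\label{eq:final}
\frac c{(n-1)R^2}\,h_R
\end{equation}
has $\Ric\ge n-1$ and volume at least $v_0\,(c/(n-1))^{n/2}$. Let $v$ be the least of these numbers over the finitely many pairs.
\end{proof}

\subsection{Applications to non-collapsed $\RCD$ spaces and to homotopy types}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Theorem \ref{thm:main} shows that (1) implies (2), and (2) implies (3). Assume (3). The universal cover $\tilde X$ is a simply connected $\RCD(n-1,n)$-space whose lifted measure is $\HH^n$. Since $n-d\ge2$, we have $\pi_1(X)=\pi_1(M)$. Hence
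\[
|\pi_1(M)|\,v\le\HH^n(\tilde X)\le\vol(S^n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $X$ be the completion of \eqref{eq:limit}, obtained by adding the unit sphere $S^k$ at $s=0$. We show that $(N,R^{-2}h_R)$ converges to $X$ as $R\to\infty$.

Fix a small $\delta>0$. On $\{y\ge\delta R\}$ the metrics converge uniformly. The rescaled volume of $\{y\le\delta R\}$ tends to zero as $R\to\infty$ and then $\delta\to0$, by Proposition \ref{prop:surg}(3). By Bishop--Gromov and the lower volume bound, this region lies in a small neighborhood of its boundary.

The projection of the region to the unit sphere $S^k$ is $(1/\cos\delta)$-Lipschitz, since $\pi$ is $1$-Lipschitz and $\omega\ge\cos(y/R)$. So a path in the region between two boundary points can be replaced by a path in the boundary, at the cost of a factor $1+o(1)$ and an additive error $O(\delta)$. Apply this between the first and last visits of a geodesic to the region, and argue in the same way in $X$. This proves the convergence.

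Thus the metrics \eqref{eq:final} converge to a rescaling of $X$, which is a non-collapsed $\RCD(n-1,n)$-space depending only on $(F,k)$ and $n$. The last assertion follows from Lemma \ref{lem:F}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:types}]
We may assume that $P$ is a polyhedron in $\R^{2d+3}$. Let $M$ be the boundary of a smooth regular neighborhood. By general position the projection $M\to P$ is $(d+2)$-connected, so it has a homotopy section. Apply Theorem \ref{thm:main} to $M$, with a sphere factor of dimension greater than $d+1$.
\end{proof}

\end{document}
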